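# Shear Criterion and Exact Threshold for the Onset of Singularities in the Pattern of Fluctuational Paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Away from thermal equilibrium, the most probable paths of large fluctuations can cross, and the exponent of the stationary distribution then loses smoothness. We determine when this requires a finite driving strength. An earlier study of a resonantly driven oscillator attributed the threshold to the ability of the paths to reach infinity in finite time. We show that this property is neither necessary nor sufficient, and we replace it with the convergence of an integral that measures the accumulated shear of the paths. For oscillators with power-law friction and frequency, we prove that the new criterion is exact whenever the first-order response does not vanish. Near the onset, the action obeys the inviscid Burgers equation and has one cusp and one switching line. For the Duffing oscillator we obtain the threshold and the cusp radius with their prefactors, uniformly down to the threshold. We also prove a version of the criterion in any dimension.

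## I. Introduction

Large rare fluctuations control switching and failure in nanomechanical resonators, Josephson circuits, magnets and populations. When the noise intensity $D$ is small, the stationary density behaves as $\exp(-S/D)$, and a remote state is almost always reached along a path that minimizes an action [2,3]. In equilibrium these optimal paths are time-reversed relaxations, and $S$ is smooth. Under driving the paths may cross. They then form caustics, which start at cusps, and $\nabla S$ jumps across switching lines [4–7].

Much is known about these singularities once they exist. Graham and Tél related them to nonintegrability [4], and Jauslin detected them with a Melnikov integral [5]. They have been analyzed near saddles [6,7], inside limit cycles [8], in extended systems [12], and recently in driven quantum oscillators [13]. Pinna, Kent and Stein proposed a diagnostic based on the norm of the drift [11]. Near a stable state $S$ is smooth [9], and there Bouchet, Gawędzki and Nardini constructed its perturbation series to all orders [10]. These results do not decide whether a weakly driven monostable system stays smooth in the whole phase space.

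That question was posed by Kogan, in work done with Dykman [1], for a Duffing oscillator with driving $F$, linear damping $\eta$ and nonlinear damping $\mu$. At $\mu=0$ the cusp was found to come in from infinity, with radius $R_c\sim\eta^{5/4}F^{-1/2}$. At $\mu>0$, fits to numerical data gave a threshold $F_{\rm thr}\propto\mu$ and $R_c\sim(F-F_{\rm thr})^{-1/2}$. The analytical support was an estimate of where first-order perturbation theory fails. It was proposed that, in general, a threshold is present when the equilibrium paths reach infinity in finite time and absent when they do not. We know of no later proof or quantitative theory of this onset.

Here we follow the paths through the caustic with controlled errors. This proves the scaling laws of Ref. [1], fixes their constants, and gives the distribution beyond the cusp. It also shows that the speed criterion fails as a general rule. For example, an arbitrarily small quintic nonlinearity removes the threshold of the nonlinearly damped oscillator without changing the radial speed of its paths. The controlling quantity is the rate at which the paths wind per unit of action.

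The results are stated in Section II and derived in Section III. Section IV discusses their meaning and limits. The appendices contain the variational facts we need and one integral.

## II. Pattern of Fluctuational Paths of a Driven System

### A. Model

Let $x=(Q,P)=r(\cos\phi,\sin\phi)$ be the slow quadratures of an oscillator, and let $Jx=(-P,Q)$. We consider

$$
\dot x=K(x)+\sqrt{2Da}\,\zeta(t),\qquad K=-\eta\,a(r)\,x+\omega(r)\,Jx+Fe_P. \tag{1}
$$

Here $\eta>0$, $\zeta$ is unit white noise, and $e_P$ is the unit vector along $P$. The functions $a>0$ and $\omega$ are real-analytic in $r^2$. For small $F$ there is a single stable state $x_*$, and

$$
S(x)=\inf\int\mathcal L\,dt,\qquad \mathcal L=\frac{|\dot X-K|^2}{4a},\qquad H=a|p|^2+p\cdot K. \tag{2}
$$

The infimum is over paths of any duration from $x_*$ to $x$. Optimal paths lie on the unstable manifold $\Lambda$ of the point $(x_*,0)$ for the Hamiltonian $H$ (Appendix A). At $F=0$ one has $S=\eta r^2/2$, and the optimal paths obey $\dot r=\eta ar$, $\dot\phi=\omega$.

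The Hamiltonian of Ref. [1] corresponds to

$$
a=1+\mu r^2/\eta,\qquad \omega=\sigma-r^2, \tag{3}
$$

with detuning $\sigma=1$. We allow any real $\sigma$. More generally, we assume that as $r\to\infty$

$$
a\asymp r^{2m},\qquad |\omega|\asymp r^{2k},\qquad k,m\ge0,\qquad \max(k,m)>\tfrac12, \tag{4}
$$

where $\asymp$ means that the ratio is bounded above and below. If $k>m$, we also assume that $r/\omega$ is eventually monotone. This class contains every polynomial model with $\omega\not\equiv0$ except the harmonic oscillator.

We say that there is a *threshold* if $S$ is smooth everywhere for all sufficiently small $F$.

### B. Criterion for a threshold

Fix a large radius $r_0$, and define

$$
\Omega(r)=\int^r\frac{\omega\,dr}{\eta ar},\qquad M=\int_0^\infty\frac{e^{i\Omega}}{a}\,dr,\qquad A=|M|, \tag{5}
$$

$$
\Theta(r)=\frac{2}{\eta^3}\int_{r_0}^r\frac{\omega^2+\eta^2a^2}{a^2r^3}\,dr. \tag{6}
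$$

The angle $\Omega$ is the winding of an undriven path, $A$ is the amplitude of the first-order action at large $r$, and $\Theta$ is the accumulated shear. The natural coordinates are

$$
\psi=\phi-\Omega(r)+\arg M+\pi/2,\qquad \tau=FA\,\Theta(r). \tag{7}
$$

**Theorem 1.** Assume (4).

(a) If $\Theta(\infty)<\infty$, that is, if $k-m<1/2$, then $S$ is analytic in the whole plane for all small $F$.

(b) If $\Theta(\infty)=\infty$ and $A>0$, there is no threshold. For fixed $\tau_1>1$ and all small $F>0$, the following holds in the disk $\tau\le\tau_1$.

1. $S$ is analytic for $r<R_c$, and the paths form a nondegenerate cusp at $r=R_c$, where
$$
FA\,\Theta(R_c)=1+O(F^{1/2}). \tag{8}
$$
2. On each circle $r>R_c$ there is exactly one point where $S$ is not differentiable. These points form an analytic switching line, and $S$ is analytic at the other points of these circles.
3. For $\tau\ge1/2$,
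$$
S=\frac{\eta r^2}{2}+FA\min_{\theta\in\mathbb R}\Big[\cos\theta+\frac{(\psi-\theta)^2}{2\tau}\Big]+O(F^{3/2}). \tag{9}
$$
4. For $\tau>1$ bounded away from $1$, the switching line lies at $\psi=O(F^{1/2})$ modulo $2\pi$. Across it, $\partial_\phi S$ drops by $2FA\sin\theta_*+O(F^{3/2})$, where $\theta_*\in(0,\pi)$ solves $\theta_*=\tau\sin\theta_*$.

The minimum in (9) is Hopf's solution of the inviscid Burgers equation, in potential form [15]. By (8), $R_c\asymp F^{-1/[4(k-m)-2]}$ for $k-m>1/2$, and $\ln R_c\asymp1/F$ for $k-m=1/2$.

The undriven paths reach infinity in finite time exactly when $m>0$. This differs from the condition $k-m<1/2$, and the speed criterion fails in both directions.

*Finite-time escape without a threshold.* Take $\mu>0$ in (3) and add $-\kappa r^4$ to $\omega$. For small $\kappa\ne0$ we have $A>0$ (Appendix B), $k=2$ and $m=1$. Theorem 1 gives a cusp at every small driving, with $R_c^2\simeq\eta\mu^2/(\kappa^2AF)$.

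As a second example, keep $\omega=\sigma-r^2$ and take $a=(1+\epsilon r^2)^m$ with small $\epsilon>0$. The escape time is finite for every $m>0$, but a threshold exists only for $m>1/2$.

*A threshold with exponential escape.* Multiplying both $K$ and $a$ by a positive function of $x$ only changes the time parametrization in (2), so $S$ is unchanged (compare Ref. [14]). Apply this to (3) with $\mu>0$ and the factor $1/a$. The new system has linear friction, additive noise and a smooth driving field, and its undriven paths grow exactly as $e^{\eta t}$. For small $\mu$ it nevertheless has the finite, nonzero threshold (11) below.

### C. Linear and nonlinear damping

For the model (3), Theorem 1 gives a threshold for every $\mu>0$ and none for $\mu=0$. The next result covers the crossover. Put

$$
A_0=\Big(\frac{\pi\eta}{1+e^{-\pi\sigma/\eta}}\Big)^{1/2}. \tag{10}
$$

**Theorem 2.** Fix $\eta>0$ and $\sigma$. There are $\mu_0,F_0>0$ such that for each $0\le\mu\le\mu_0$ there is a number

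$$
F_{\rm thr}=\frac{\eta^2\mu}{A_0}\,\big[1+O(\mu^{1/2})\big] \tag{11}
$$

with the following properties. For $0\le F\le F_{\rm thr}$, $S$ is analytic in the whole plane. For $F_{\rm thr}<F\le F_0$, statements 1–4 of Theorem 1(b) hold for the values of $\tau$ that are attained, and

$$
R_c^2=\frac{\eta^3}{A_0\,(F-F_{\rm thr})}\,\big[1+O(F^{1/2})\big]. \tag{12}
$$

The error in (12) is uniform in $\mu$ and remains uniform as $F\downarrow F_{\rm thr}$.

At $\mu=0$ and $\sigma=1$, the radius (12) is $2^{1/4}$ times the order-of-magnitude expression of Ref. [1], where the first-order amplitude was already computed. For $\eta=0.4$ and $\sigma=1$, Eq. (11) gives $\mu/F_{\rm thr}\to7.0$. Reference [1] shows a slope of $6.4$ at finite $\mu$. It does not state $\eta$ for that plot, so this comparison is only indicative.

### D. Systems without rotational symmetry

Now let $x\in\mathbb R^d$ with $d\ge2$, and

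$$
H=p\cdot\mathsf D(x)p+p\cdot(K_0+FK_1),
$$

where the coefficients are smooth and $\mathsf D$ is positive definite. We assume the following.

- The origin is a linearly stable zero of $K_0$.
- At $F=0$, the equation $H(x,\nabla S_0)=0$ has a smooth solution $S_0$ that tends to infinity at infinity. Its only critical point is a nondegenerate minimum $S_0(0)=0$.
- The perturbation $K_1$ is supported in $\{S_0<s_0\}$.

The undriven paths follow $v=K_0+2\mathsf D\nabla S_0$. Label them by the point $y$ at which they cross $\Sigma=\{S_0=s_0\}$, and use $(s,y)$, with $s=S_0$, as coordinates outside $\Sigma$. With $\lambda=\nabla s\cdot\mathsf D\nabla s$, define

$$
g^{ij}=\frac{\nabla y^i\cdot\mathsf D\nabla y^j}{\lambda},\qquad
\beta^i=\frac{\nabla y^i\cdot\mathsf D\nabla s}{\lambda},\qquad
G(s,y)=2\int_{s_0}^s g\,ds. \tag{13}
$$

For the oscillator, with $y=\psi$, one has $G=\Theta$. The first-order action on $\Sigma$ is $S_1(y)=-\int_{-\infty}^0K_1\cdot\nabla S_0\,dt$, taken along the undriven path that arrives at $y$.

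**Theorem 3.**

(a) Suppose that $S_1$ has a nondegenerate local maximum at $y_0$, and that $G(s,y)$ is unbounded in $s$ for every $y$ near $y_0$. Then $S\notin C^1(\mathbb R^d)$ for all small $F>0$.

(b) Suppose that $\|\beta(s,\cdot)\|_{C^2(\Sigma)}$ is bounded, and that $\gamma(s)=\|g(s,\cdot)\|_{C^2(\Sigma)}$ is bounded and integrable. Then there is a threshold for every $K_1$.

The two cases are complementary when the boundedness conditions in (b) hold and $\gamma(s)\le C\min_y\|g(s,y)\|$. For perturbations whose $S_1$ has a nondegenerate maximum, a threshold then exists if and only if $\int\gamma\,ds<\infty$. Integrals like $G$ are classical in the theory of conjugate points of Hopf and Green [16], and part (a) uses that idea.

## III. Analytical Derivation

A series in $F$ for $S$ cannot reach the caustic. The trajectories themselves remain regular there, so we estimate them instead. Constants denoted by $C$, or implied by $O(\cdot)$, do not depend on $F$ or $r$. For the model (3) they also do not depend on $\mu\in[0,1]$.

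### A. Reduction to the Burgers equation

Set $s=\eta r^2/2$, $s_0=\eta r_0^2/2$ and $S=s+u$. Dividing $H(x,\nabla S)=0$ by $\eta^2ar^2$ gives

$$
\begin{gathered}
u_s+\nu u_\phi+Ff\sin\phi+\mathcal N=0,\\
\mathcal N=u_s^2+\frac{u_\phi^2}{4s^2}+Ff\Big(u_s\sin\phi+\frac{u_\phi\cos\phi}{2s}\Big).
\end{gathered} \tag{14}
$$

Here $\nu=\Omega_s=\omega/(\eta^2ar^2)$ and $f=1/(\eta ar)$. Introduce

$$
b^2=\nu^2+\frac1{4s^2},\qquad N=\sqrt{1+\Theta},\qquad c(s)=e^{-i\Omega}\int_s^\infty fe^{i\Omega}\,ds.
$$

Then $\Theta_s=2b^2$ and $N_s=b^2/N$. The only properties of the model that we need at large $r$ are

$$
b\le CN,\qquad f\le Cb/N,\qquad |c|\le Cf/b\qquad(s\ge s_0). \tag{15}
$$

To verify (15) under (4), let $j=\max(k-m,0)$. Then $b\asymp s^{j-1}$ and $f/b\asymp s^{1/2-\max(k,m)}$. Also, $N\asymp s^{j-1/2}$, $\sqrt{\ln s}$ or $1$ according as $j>1/2$, $j=1/2$ or $j<1/2$. This gives the first two bounds.

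If $m\ge k$, the third bound follows from $|c|\le\int_r^\infty dr/a\le Cr^{1-2m}$. If $k>m$, the ratio $f/\nu=\eta r/\omega$ tends monotonically to zero, and integration by parts gives $|c|\le2f/|\nu|\le Cf/b$. These estimates also show that $M$ converges.

For the model (3), take $r_0^2=2|\sigma|+1$. Then $b\asymp1/a$, $f/b\asymp1/r$, $N\le Cr$ and $|c|\le2\eta r/|\omega|$, all uniformly in $\mu\in[0,1]$. So (15) is uniform too.

The function $\chi=\operatorname{Re}c\,\sin\phi+\operatorname{Im}c\,\cos\phi$ solves $\chi_s+\nu\chi_\phi+f\sin\phi=0$. It is the part of the linear response that decays at infinity. We remove it by writing

$$
S=s+F\chi+FW,\qquad \ell=W_\phi. \tag{16}
$$

On $\Lambda$, the symbols $S$ and $S_\phi$ stand for the action and the angular momentum of a trajectory. Label each trajectory by the value $\theta$ of $\psi$ at $s=s_0$, and let $\Xi(s,\theta)$ be its value of $\psi$ at later $s$.

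**Proposition.** Fix $T>0$. For small $F$, and as long as $|F|\Theta\le T$, every trajectory moves outward, and

$$
\begin{aligned}
\Xi&=\theta-FA\Theta\sin\theta+O(|F|N),\\
\ell&=-A\sin\theta+O(|F|N),\\
W&=A\cos\theta+\tfrac12FA^2\Theta\sin^2\theta+O(|F|N),
\end{aligned} \tag{17}
$$

$$
\Xi_s=-F\Theta_s\,[A\sin\theta+O(1/N)]. \tag{18}
$$

These functions extend holomorphically, with the same bounds, to complex $F$ and to a fixed strip $|\operatorname{Im}\theta|\le\delta$. By Cauchy's inequality, the bounds also hold for any fixed number of $\theta$ derivatives at real $\theta$.

*Proof.* For $|F|\le1$ we have $|F|N^2\le1+T$. Hence $|F|N=O(|F|^{1/2})$ and $|F|N=O(1/N)$.

*Initial data.* By Lemma 1 of Appendix A, $u=FS_1+O(F^2)$ in a complex neighborhood of the circle $s=s_0$. The linear part of (14), with $S_1(0)=0$, gives

$$
S_1=-\operatorname{Im}\Big[e^{i(\phi-\Omega)}\int_0^sfe^{i\Omega}\,ds\Big]=\chi+A\cos\psi.
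$$

So at $s_0$ we have $W=A\cos\theta+O(F)$ and $\ell=-A\sin\theta+O(F)$.

*Reduced Hamiltonian.* Work in a fixed complex region where $|\ell|$ and $|\operatorname{Im}\phi|$ are bounded. There (15) gives $|\chi_s|\le Cf$ and $|\chi|+|\chi_\phi|\le Cf/b$. Equation (14) becomes

$$
u_s=F\chi_s-F\nu\ell-\mathcal N,\qquad u_\phi=F(\ell+\chi_\phi).
$$

For $u_s=O(|F|b)$ we have $\mathcal N=O(|F|^2b^2)$ and $\partial\mathcal N/\partial u_s=O(|F|b)$. Since $|F|b\le C|F|N$ is small, the contraction principle gives a unique small root. It is holomorphic in $(\phi,\ell,F)$ and satisfies

$$
u_s=-F\nu\ell+O(|F|f+|F|^2b^2).
$$

The initial data lie on this root. Substituting it into $\mathcal N$ gives

$$
\mathcal N=F^2b^2\ell^2+O(|F|^2bf+|F|^3b^3).
$$

Changing from $\phi$ to $\psi$ removes the term $\nu W_\phi$. We are left with

$$
W_s+Fb^2W_\psi^2+\mathcal R(s,\psi,W_\psi)=0,\qquad |\mathcal R|\le C|F|\,b^2/N=C|F|N_s, \tag{19}
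$$

where the bound on $\mathcal R$ uses (15) and $|F|N=O(1/N)$. Without $\mathcal R$, this is the Burgers equation with time $F\Theta$.

*Trajectories.* For real data, $ds/dt=\eta^2ar^2(1+2u_s+Ff\sin\phi)>0$. The trajectories of $H$ are therefore the characteristics of (19):

$$
\frac{d\psi}{ds}=F\Theta_s\ell+\mathcal R_\ell,\qquad
\frac{d\ell}{ds}=-\mathcal R_\psi,\qquad
\frac{dW}{ds}=\tfrac12F\Theta_s\ell^2+\ell\mathcal R_\ell-\mathcal R. \tag{20}
$$

In a region smaller by a fixed margin, Cauchy's inequality bounds $\mathcal R_\ell$ and $\mathcal R_\psi$ by $C|F|N_s$. Integrating the second equation shows that $\ell$ changes by $O(|F|N)$. The other two then give (17) and (18).

Choose the smaller region to be $|\ell|\le B$, $|\operatorname{Im}\psi|\le\delta+TB+1$, with $B=A\cosh\delta+1$. For small $F$, the estimates just obtained prevent the solution from reaching its boundary. Holomorphy follows from the holomorphic dependence of solutions on data and parameters. ∎

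### B. Cusp and switching line

We now prove Theorem 1. By Lemma 2 of Appendix A, $S(x)$ is the least action among the trajectories of $\Lambda$ that reach $x$.

We first exclude trajectories that leave the controlled region and return. Suppose that $F\Theta(s_T)=T$. The bound $\Theta_s\le C(1+\Theta)$ shows that the Proposition applies, with a larger constant in place of $T$, up to $s_T+1$. A trajectory that gets that far has action at least $s_T+1-O(F)$, because the action never decreases. Every point with $s\le s_T$ is reached directly with action at most $s_T+O(F)$. Hence only the trajectories described by (17) compete.

If $\tau\le1/2$, then $\Xi_\theta\ge1/3$. Each point is reached by one competing trajectory, the projection of $\Lambda$ is nonsingular, and $S$ is analytic. When $\Theta(\infty)<\infty$ and $F$ is small, this covers the whole plane. Part (a) follows.

For part (b), take $T=\tau_1/A$ and $1/2\le\tau\le\tau_1$. Then $N\asymp F^{-1/2}$. The rest of this subsection uses only that $A$ is bounded away from zero. It does not use $\Theta(\infty)=\infty$.

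*The cusp.* By (17) and (18), $\Xi=\theta-\tau\sin\theta+O(F^{1/2})$, and this relation may be differentiated in $\theta$ and once in $\tau$. Thus $\Xi_{\theta\theta}$ has exactly two zeros per period. The function $\Xi_\theta$ has a single nondegenerate minimum per period, at $\theta=O(F^{1/2})$. Its value $\Delta$ satisfies

$$
\Delta=1-\tau+O(F^{1/2}),\qquad d\Delta/d\tau=-1+O(F^{1/2}). \tag{21}
$$

So $\Delta$ has one zero, at $\tau_c=1+O(F^{1/2})$, and $S$ is analytic before it. At that point $\Xi_\theta=\Xi_{\theta\theta}=0$, while $\Xi_{\theta\theta\theta}\ne0$ and $\Xi_{\theta\tau}\ne0$. These are the conditions for a nondegenerate cusp, and statement 1 follows.

*The switching line.* For $\tau>\tau_c$, $\Xi_\theta$ has exactly two zeros per period. Let $\theta$ and $\psi$ range over $\mathbb R$. The graph of $\Xi$ consists of increasing branches, which we number consecutively, separated by decreasing ones. On each branch $dW/d\psi=\ell$.

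By (17), $\partial_\theta(\Xi-F\Theta\ell)=1+O(F^{1/2})>0$. Of two labels with the same $\psi$, the larger therefore has the smaller $\ell$. Consequently, *the action of a later branch minus that of an earlier branch strictly decreases with $\psi$.*

A decreasing branch meets its earlier neighbor, with equal action, at its upper end in $\psi$. That neighbor has strictly lower action over the rest of the branch. Likewise, the later neighbor has strictly lower action except at the lower end. So the minimum is always attained in the interior of an increasing branch.

The same monotonicity shows that the number of the minimizing branch is nondecreasing in $\psi$. By periodicity, it increases by one when $\psi$ increases by $2\pi$. It therefore jumps exactly once per period.

At the jump, two adjacent increasing branches have equal action and different $\ell$, so $S$ has a kink. The implicit function theorem makes the position of the kink analytic in $s$. Elsewhere the minimizer is unique and has $\Xi_\theta>0$, so $S$ is analytic. This proves statement 2.

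*The profile.* Without their error terms, Eqs. (17) describe the stationary points of the bracket in (9) and its values there. Both the minimum in (9) and the least value of $W/A$ are Lipschitz in $\psi$, with bounded constants. Using the minimizing label of each problem as a trial label in the other shows that they differ by $O(F^{1/2})$. Since $F\chi=O(F/N)=O(F^{3/2})$, Eq. (9) follows.

Finally, the switching point solves $\Xi(\theta_+)=\Xi(\theta_-)$ and $W(\theta_+)=W(\theta_-)$. Without the error terms, these equations have the solution $\theta_\pm=\pm\theta_*$, at $\psi=0$. Their Jacobian there has magnitude $2A\sin\theta_*\,(1-\tau\cos\theta_*)^2$. It is bounded below when $\tau$ stays away from $1$, so the true solution differs by $O(F^{1/2})$. The second line of (17) gives the jump in statement 4. ∎

### C. Linear and nonlinear damping

We prove Theorem 2. Appendix B gives $A=A_0[1+O(\mu)]$. With $\rho=r^2$, Eq. (6) reads

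$$
\eta^3\Theta=\int_{r_0^2}^{r^2}\Big[\frac{(1-\sigma/\rho)^2}{a^2}+\frac{\eta^2}{\rho^2}\Big]d\rho. \tag{22}
$$

Let $Y=\rho/a$, so that $dY=d\rho/a^2$ and $Y\le\rho$. Then

$$
\eta^3\Theta=Y+O\big(\ln(2+Y)\big),\qquad \frac1Y=\frac1{r^2}+\frac\mu\eta.
$$

For $\mu>0$ this gives $\Theta_\infty\equiv\Theta(\infty)=(\eta^2\mu)^{-1}[1+O(\mu^{1/2})]$. For $\mu=0$, $\Theta_\infty$ is infinite.

Put $\tau_\infty=FA\Theta_\infty$. If $\tau_\infty\le1/2$, then $S$ is analytic everywhere by Section III B. In the remaining cases $\mu=O(F)$. Whenever the cusp exists, (8) therefore gives

$$
\frac{a(R_c)}{R_c^2}=\frac1{R_c^2}+\frac\mu\eta=\frac{A_0F}{\eta^3}\,[1+O(F^{1/2})]. \tag{23}
$$

*Near the threshold.* Let $1/2\le\tau_\infty\le3$, so that $F\asymp\mu$. The right-hand sides of (20) are integrable up to $s=\infty$. Hence $\Xi(\infty,\theta)$ exists and is holomorphic in $F$ on the disk $|\tau_\infty|\le6$. On that disk it equals $\theta-\tau_\infty\sin\theta+O(\mu^{1/2})$.

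Let $\Delta_\infty$ be the minimum over $\theta$ of $\Xi_\theta(\infty,\theta)$. Cauchy's inequality in $F$ gives

$$
\Delta_\infty=1-\tau_\infty+O(\mu^{1/2}),\qquad d\Delta_\infty/d\tau_\infty=-1+O(\mu^{1/2}). \tag{24}
$$

So $\Delta_\infty$ has exactly one zero, which we call $F_{\rm thr}$. It satisfies $F_{\rm thr}A\Theta_\infty=1+O(\mu^{1/2})$, which is (11).

By (21), $\Delta$ strictly decreases with $r$ once $\tau\ge1/2$. For $F\le F_{\rm thr}$ it is therefore positive at every finite radius, and $S$ is analytic. For $F>F_{\rm thr}$ it vanishes at a finite radius $R_c$.

In the latter case we compute $-\Delta_\infty$ in two ways: by integrating (24) from $F_{\rm thr}$, and by integrating (21) from $R_c$. Equating the results gives

$$
(F-F_{\rm thr})\,\Theta_\infty=F\,[\Theta_\infty-\Theta(R_c)]\,[1+O(F^{1/2})].
$$

By (23), $R_c^2\ge1/(C\mu)$. For $\rho\ge R_c^2$ the integrand in (22) is thus $a^{-2}[1+O(\mu)]$, and

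$$
\Theta_\infty-\Theta(R_c)=\frac{1+O(\mu)}{\eta^2\mu\,a(R_c)}.
$$

It follows that $F-F_{\rm thr}=[F/a(R_c)]\,[1+O(F^{1/2})]$. Eliminating $a(R_c)$ with (23) gives (12).

*Far above the threshold.* Let $\tau_\infty\ge3$. This includes $\mu=0$, for which we set $F_{\rm thr}=0$. The cusp exists by (21). Equations (11) and (23) give

$$
R_c^{-2}=A_0(F-F_{\rm thr})/\eta^3+O(F^{3/2}).
$$

Here $F-F_{\rm thr}\ge F/2$, so (12) holds again. ∎

### D. Systems without rotational symmetry

We prove Theorem 3. Outside $\Sigma$, put $S=s+u$ and $\xi=u_y$. The Hamilton–Jacobi equation becomes

$$
u_s+u_s^2+2u_s\,\beta\cdot\xi+\xi\cdot g\xi=0.
$$

Its small root is $u_s=-h$, where

$$
h=\frac{2\,\xi\cdot g\xi}{1+2\beta\cdot\xi+\sqrt{(1+2\beta\cdot\xi)^2-4\,\xi\cdot g\xi}}=\xi\cdot g\xi+O(|\xi|^3). \tag{25}
$$

By Lemma 1, $u=FS_1+O(F^2)$ on $\Sigma$, together with derivatives.

(a) For small $F>0$, the function $u|_\Sigma$ has a local maximum at some $y_F$ near $y_0$, with negative definite Hessian $B_F$. There $\xi=0$, so the trajectory through $y_F$ continues exactly as an undriven path.

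Suppose that $S\in C^1$. We claim that this trajectory is then optimal for all time. It is optimal near $x_*$, and the set of times up to which it is optimal is closed.

To see that this set is also open, note that $S$ solves $H(x,\nabla S)=0$, since $\nabla S$ is the final momentum of an optimal path. Continue an optimal segment by an integral curve of the continuous field $K_0+FK_1+2\mathsf D\nabla S$. Along this curve $\mathcal L=dS/dt$, so the extension is optimal. It therefore obeys Hamilton's equations and coincides with the original trajectory. This proves the claim.

We now construct a cheaper path. With the best time parametrization, the action of a curve $y(s)$ per unit $s$ is $1$ plus the Legendre transform of $h$. By (25), this is $1+\frac14y'\cdot g^{-1}y'+O(|y'|^3)$. Fix $s_1$, write $G_1=G(s_1,y_F)$, and take

$$
y(s)=y_F+\varepsilon\,[G_1-G(s,y_F)]\,z.
$$

This curve has the same endpoint at $s_1$. Including the cost of reaching $\Sigma$, it changes the action by

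$$
\tfrac12\varepsilon^2\,z\cdot(G_1+G_1B_FG_1)\,z+O(\varepsilon^3).
$$

Since $G$ is unbounded, $G_1^{1/2}(-B_F)G_1^{1/2}$ has an eigenvalue above $1$ for large $s_1$. The change is then negative for a suitable $z$ and small $\varepsilon$, which contradicts optimality.

(b) For small $|\xi|$, the hypotheses and (25) give

$$
|\partial_y^{\,i}\partial_\xi^{\,i'}h|\le C\gamma\,|\xi|^{2-i'}\qquad(i+i'\le2).
$$

The characteristics satisfy $|\xi'|\le C\gamma|\xi|^2$ and $|y'|\le C\gamma|\xi|$. As $\gamma$ is integrable, $\xi=O(F)$ and $y(s)-y(s_0)=O(F)$ for all $s$. In particular, the trajectories keep moving outward. Their variations obey

$$
|\delta y'|\le C\gamma\,(F|\delta y|+|\delta\xi|),\qquad |\delta\xi'|\le C\gamma F\,(F|\delta y|+|\delta\xi|).
$$

Gronwall's inequality shows that $|\delta y|+|\delta\xi|/F$ stays bounded, and hence that $\delta y$ changes by $O(F)$. The map $y(s_0)\mapsto y(s)$ is therefore $C^1$-close to the identity, uniformly in $s$, and is a diffeomorphism of $\Sigma$. So $\Lambda$ is a smooth graph over $\mathbb R^d$, and $S$ is smooth by Lemma 2. ∎

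## IV. Summary and Discussion

The onset has two separate ingredients. The driving gives the paths an angular momentum of order $FA$ that depends on their phase. The undriven dynamics converts differences in angular momentum into differences in angle, by the factor $\Theta$. Neighboring paths meet when $FA\Theta$ reaches $1$. This makes quantitative the skewness mechanism described in Ref. [1].

For the oscillator, $\Theta(\infty)$ is finite exactly when $\int(d\phi/dS)^2\,dS$ converges at infinity along an undriven path. This condition involves only the shape of the path and its action. Any general criterion must be independent of the time parametrization in this way. In the two cases studied in Ref. [1], nonlinear damping both speeds up the paths and makes the shear converge, so the two explanations could not be told apart.

Reference [1] also observed that caustics persist for $\sigma=-1$, where the paths never reverse their rotation. Theorem 2 confirms this, and shows that the reversal still sets the scale. Changing $\sigma$ from $1$ to $-1$ multiplies $A_0$ by $e^{-\pi/2\eta}$. To leading order in $\mu$, the threshold grows by the factor $e^{\pi/2\eta}$.

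Our results concern weak driving and the weak-noise exponent of the amplitude equations. We have not located the threshold for $\mu$ of order one, or treated the exceptional case $A=0$ with divergent shear. Theorem 3 assumes a localized perturbation, and it gives an equivalence only under the regularity condition stated after it.

## Appendix A: Optimal paths and the Lagrangian manifold

The following facts are close to those of Refs. [9,10]. We include proofs because we need them globally. We use the notation of Section II D. The oscillator is the case $\mathsf D=a$, $S_0=\eta r^2/2$, $K_1=e_P$.

**Lemma 1.** For small $F$, the part of $\Lambda$ adjacent to $(x_*,0)$ is a graph $p=\nabla\Phi$ over a neighborhood of $\{S_0\le s_0\}$, with $\Phi(x_*)=0$. The function $\Phi=S_0+FS_1+O(F^2)$ is jointly smooth in $x$, $F$ and any parameters, and is analytic if the coefficients are. Every nonconstant trajectory of $\Lambda$ leaves this part by crossing $\Sigma$ transversally.

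*Proof.* At $F=0$ the fixed point of the Hamiltonian flow is hyperbolic. The graph $p=\nabla S_0$ is invariant, and its trajectories tend to the origin backward in time, so it is the unstable manifold.

The local unstable manifold depends smoothly on parameters, and analytically for analytic coefficients. Flowing it for a bounded time covers the stated compact set and preserves the graph property for small $F$. The manifold is Lagrangian and lies in $H=0$, so it is the graph of a gradient $\nabla\Phi$ with $H(x,\nabla\Phi)=0$.

Differentiating this equation in $F$ gives $v\cdot\nabla S_1=-K_1\cdot\nabla S_0$ with $S_1(0)=0$, which determines $S_1$. Finally, $d\Phi/dt=\nabla\Phi\cdot\mathsf D\nabla\Phi>0$ away from $x_*$, and the flow on $\Sigma$ is close to the transversal field $v$. ∎

For the model (3), compactness makes these statements uniform in $\mu\in[0,1]$.

**Lemma 2.** For small $F$, $S(x)$ is attained by a trajectory of $\Lambda$. It is the least action among the trajectories of $\Lambda$ that reach $x$.

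*Proof.* For every $p$ we have $\mathcal L\ge p\cdot\dot X-H(X,p)$. Taking $p=\nabla\Phi$ gives $\mathcal L\ge d\Phi/dt$, with equality on the trajectories of Lemma 1. Hence $S=\Phi$ on the set $U=\{S_0\le s_0,\ \Phi\le s_0/2\}$, because a path that leaves $U$ has already paid $s_0/2$.

For $x\notin U$, it remains to minimize over paths from $\partial U$ to $x$ that avoid the interior of $U$. Take $p=\frac12\nabla S_0$. Then

$$
H=-\tfrac14\nabla S_0\cdot\mathsf D\nabla S_0+\tfrac12FK_1\cdot\nabla S_0.
$$

For small $F$ this is strictly negative outside the interior of $U$. For the oscillator, it equals $-\eta^2ar^2/4+\eta FP/2$, and $a$ is bounded below.

Thus $\mathcal L\ge\frac12\,dS_0/dt+|H|$. Paths of bounded action stay in a compact set, on which $|H|$ is bounded below. They therefore also have bounded duration, and Tonelli's theorem gives a minimizer.

Joined to the optimal path inside $U$, this minimizer is optimal between any two of its points, with free duration. It therefore solves Hamilton's equations with $H=0$. It starts on $\Lambda$, so it lies on $\Lambda$. ∎

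## Appendix B: The amplitude $A$

For the model (3), let $\alpha_1=\sigma/2\eta$ and $\alpha_2=1/2\mu$. When $\mu>0$,

$$
\Omega=2\alpha_1\ln r-(\alpha_1+\alpha_2)\ln a.
$$

The substitution $y=\mu r^2/\eta$ turns $M$ into a beta integral:

$$
M=\frac12\Big(\frac\eta\mu\Big)^{1/2+i\alpha_1}\frac{\Gamma(\frac12+i\alpha_1)\,\Gamma(\frac12+i\alpha_2)}{\Gamma(1+i\alpha_1+i\alpha_2)}.
$$

Using $|\Gamma(\frac12+i\alpha)|^2=\pi/\cosh\pi\alpha$ and $|\Gamma(1+i\alpha)|^2=\pi\alpha/\sinh\pi\alpha$, we obtain

$$
A^2=\frac{\pi\eta}{2}\,\frac{\tanh(\pi\sigma/2\eta)+\tanh(\pi/2\mu)}{1+\sigma\mu/\eta}>0.
$$

The ratio is understood as a limit when its denominator vanishes. For small $\mu$ this gives $A=A_0[1+O(\mu)]$.

When $\mu=0$, we have $\Omega=2\alpha_1\ln r-r^2/2\eta$. Rotating the contour, as in Ref. [1], gives

$$
M=\tfrac12(2\eta)^ze^{-i\pi z/2}\,\Gamma(z),\qquad z=\tfrac12+i\alpha_1,
$$

so that $A=A_0$.

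In the examples of Section II B, $A$ is continuous at $\kappa=0$ by dominated convergence, since $1/a$ is integrable. It is continuous at $\epsilon=0$ because the tail of $M$ beyond a large radius $r$ is at most $2\eta r/|\omega|$, uniformly in $\epsilon$. Hence $A>0$ for small $\kappa$ and for small $\epsilon$.
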